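\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{Self-maps of essential manifolds and the Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonzero degree map, aspherical manifold, essential manifold, Euler characteristic, residual finiteness, Baumslag--Solitar group}

\begin{abstract}
A question going back to Sullivan asks whether a closed aspherical manifold with a self-map of degree at least two has zero Euler characteristic. The answer is known to be positive when the fundamental group is Hopfian. We study the question without this hypothesis.

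We call a manifold residually essential if its fundamental class virtually survives in a residually finite group with finitely generated homology in that degree. We prove that the degree of a nonzero degree self-map of such a manifold is, up to sign, the index of its image in the fundamental group. This answers the question positively for these manifolds.

We then show that the answer is negative for essential manifolds in general. In each even dimension $n\geq 6$ there are rationally essential manifolds with a self-map of degree two, with any even Euler characteristic, and with $\pi_i=0$ for $2\leq i\leq n-3$. These examples are not aspherical, and the question for arbitrary aspherical manifolds is not settled here.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Self-maps and the Euler characteristic}
Let $M$ be a closed, connected, oriented $n$-manifold, $n\geq 1$. The following question goes back to D.~Sullivan \cite{Su}; see \cite{LMR} for a discussion.

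\begin{question}\label{question}
Suppose that $M$ is aspherical and has a self-map $f$ with $\abs{\deg f}\geq 2$. Is $\chi(M)=0$?
\end{question}

If $\deg f\neq 0$, then $f_*(\pi_1M)$ has finite index in $\pi_1M$. We denote this index by $i(f)$. It divides $\deg f$, because $f$ lifts to the corresponding covering. The next lemma is standard and does not use asphericity.

\begin{lemma}\label{betti}
If $M$ has a nonzero degree self-map $f$ with $i(f)\geq 2$, then $\chi(M)=0$.
\end{lemma}

Thus Question \ref{question} is about $\pi_1$-surjective maps. If $M$ is aspherical and $\pi_1M$ is Hopfian, such a map is a homotopy equivalence and the answer is positive. The aim of this paper is to find out how far one can go using only the image of the fundamental class in group homology.

\subsection{Residually essential manifolds}
A homomorphism $\rho\co\pi_1M\to Q$ determines a map $M\to BQ$. We write $\rho_*[M]\in H_n(Q;\Z)$ for the image of the fundamental class. Recall that $M$ is \emph{rationally essential} if this class has infinite order for $\rho={\rm id}$. Aspherical manifolds are rationally essential.

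\begin{definition}\label{def}
We say that $M$ is \emph{residually essential} if there are a finite covering $M'\to M$, a residually finite group $Q$ with $H_n(Q;\Z)$ finitely generated, and a homomorphism $\rho\co\pi_1M'\to Q$ such that $\rho_*[M']$ has infinite order.
\end{definition}

The homomorphism $\rho$ may have a large kernel, and $\pi_1M$ is not assumed to be residually finite or Hopfian.

\begin{proposition}\label{examples}
The following manifolds are residually essential:

(i) any $n$-manifold having a finite covering on which a cup product of $n$ integral classes of degree one is nonzero;

(ii) any closed oriented aspherical manifold given by the reflection group trick of M.~Davis, whatever the fundamental group of the chamber;

(iii) any manifold admitting a nonzero degree map to a residually essential manifold.
\end{proposition}

\subsection{Degree and index}
Our first result states that self-maps of these manifolds have the same degrees as coverings would.

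\begin{theorem}\label{rigid}
Let $M$ be residually essential and let $f\co M\to M$ have nonzero degree. Then $\abs{\deg f}=i(f)$.
\end{theorem}

\begin{corollary}\label{euler}
If $M$ is residually essential and $\chi(M)\neq 0$, then every self-map of $M$ has degree $0$ or $\pm1$. In particular, Question \ref{question} has a positive answer for residually essential manifolds.
\end{corollary}

Torsion classes also restrict the degree, and this requires no hypothesis on $M$.

\begin{theorem}\label{torsion}
Let $f\co M\to M$ be a $\pi_1$-surjective map of degree $d$. For every finite covering $M'\to M$ and every homomorphism $\rho$ from $\pi_1M'$ to a finite group, the order of $\rho_*[M']$ is prime to $d$.
\end{theorem}

\subsection{Essential counterexamples}
It is natural to ask whether Corollary \ref{euler} holds for all rationally essential manifolds. This would settle Question \ref{question}. Our second main result shows that it fails, even for manifolds with highly connected universal covering.

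\begin{theorem}\label{counter}
For every $n\geq 5$ and every $k\in\Z$ there is a closed oriented smooth $n$-manifold $M$, with fundamental group $G$, such that:

(i) $M$ has a $\pi_1$-surjective self-map of degree $2$;

(ii) $G$ has a finite classifying space, and $H_n(G;\Z)$ is infinite cyclic, generated by the image of $[M]$;

(iii) $\pi_j(M)=0$ for $2\leq j\leq n-3$;

(iv) $\chi(M)=2k$ if $n$ is even.
\end{theorem}

\begin{remark}
By (i) and (ii), residual finiteness of $Q$ cannot be dropped from Definition \ref{def} in Theorem \ref{rigid}, even if $Q$ is required to have a finite classifying space. By (iv), the same is true of Corollary \ref{euler}. By (iii), a positive answer to Question \ref{question} cannot be deduced from essentiality and the vanishing of the homotopy groups up to degree $n-3$.
\end{remark}

\begin{remark}
These results fall short of a complete answer to Question \ref{question}. They show that an aspherical counterexample cannot be residually essential, and that it must satisfy the restriction of Theorem \ref{torsion}. We do not know whether one exists.
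\end{remark}

\subsection{Known results on self-maps}

\subsubsection{Simplicial volume}
A manifold with a self-map of absolute degree at least two has zero simplicial volume \cite{G1}. Hence Question \ref{question} is a special case of the question of M.~Gromov \cite{G2} whether an aspherical manifold of zero simplicial volume has zero Euler characteristic. It is also the case $M=N$ of the problem, recorded in \cite[Problem 2.10]{N3}, whether $\abs{\chi(M)}\geq\abs{\deg f}\,\abs{\chi(N)}$ for maps $f\co M\to N$ between aspherical manifolds. Simplicial volume is not used below.

\subsubsection{Hopf-type rigidity}
S.~Wang \cite{W} studied the $\pi_1$-injectivity of nonzero degree self-maps in dimension three. C.~Neofytidis treated circle bundles over aspherical manifolds with hyperbolic fundamental group \cite{N1}, and certain mapping tori with residually finite fundamental group \cite{N2}. For an aspherical manifold with residually finite fundamental group, Theorem \ref{rigid} is a known consequence of the following result, which we also use.

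\begin{theorem}[R.~Hirshon \cite{Hr}]\label{hirshon}
Let $\Gamma$ be a finitely generated residually finite group and let $\varphi$ be an endomorphism of $\Gamma$ whose image has finite index. Then $\varphi$ is injective on $\varphi^k(\Gamma)$ for some $k\geq 0$.
\end{theorem}

In our setting $f_*$ is not known to be injective, and we control the degree without proving that it is. The proof of Theorem \ref{torsion} adapts the counting argument by which Mal'cev showed that finitely generated residually finite groups are Hopfian.

\subsubsection{Non-Hopfian groups}
G.~Higman \cite{Hi} obtained a non-Hopfian group by amalgamating along an element conjugate to its square. The endomorphism underlying Theorem \ref{counter} is of this kind. The point of our construction is to realize it by a self-map of a closed manifold which doubles an essential fundamental class.

\subsection{Organization of the paper}
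In Section 2 we prove Lemma \ref{betti} and Proposition \ref{examples}. In Section 3 we put a nonzero degree self-map in a standard form on a tower of finite coverings. In Section 4 we construct a self-map of degree two which double covers a circle, although it induces an automorphism of the fundamental group. Section 5 contains the proofs of the theorems and of the corollary.

Coverings of manifolds are connected and carry the induced orientation. After a homotopy, self-maps fix a base point.

\section{Preliminaries}

\subsection{Self-maps of index at least two}
We prove Lemma \ref{betti}. Let $p\co\hat M\to M$ be the covering corresponding to $f_*(\pi_1M)$ and let $\hat f\co M\to\hat M$ be the lift of $f$. Both $p$ and $\hat f$ have nonzero degree. By Poincar\'e duality they induce injections in rational cohomology. Thus $M$ and $\hat M$ have the same Betti numbers, and
$$\chi(M)=\chi(\hat M)=i(f)\chi(M).$$
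Since $i(f)\geq2$, we get $\chi(M)=0$.

\subsection{Examples of residually essential manifolds}
We prove Proposition \ref{examples}. In case (i), the $n$ classes define a nonzero degree map from the covering to the torus $T^n$, and we take $Q=\Z^n$.

For (ii) we recall the construction; see \cite{Da1} and \cite[Chapter 11]{Da2}. Let $C$ be a compact oriented aspherical $n$-manifold whose nonempty boundary is PL triangulated as a flag complex $L$. Let $W$ be the right-angled Coxeter group of $L$. The cells dual to the vertices of $L$ are the mirrors of $C$. Gluing copies of $C$ indexed by $W$ along the mirrors gives an aspherical manifold $U(W,C)$. The closed manifold in question is
$$M=\Lambda\backslash U(W,C),$$
where $\Lambda$ is a torsion-free subgroup of finite index of $W$ which preserves the orientation.

Let $K$ be the cone on $\partial C$, with the same mirrors. Then $U(W,K)$ is the Davis complex of $W$, which is contractible. Hence $\Lambda\backslash U(W,K)$ is a finite classifying space for $\Lambda$. The group $\Lambda$ is finitely generated and linear, so it is residually finite.

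Collapsing the complement of an open collar of $\partial C$ to the cone point gives a map $C\to K$ which is the identity on the mirrors. It induces a map $M\to\Lambda\backslash U(W,K)$ which is a homeomorphism over some open $n$-cell. The image of $[M]$ therefore maps to a generator of the local homology group at a point of that cell. So it has infinite order, and we take $Q=\Lambda$.

For (iii), let $u\co M_1\to M$ have nonzero degree and let $M'$ and $\rho$ be as in Definition \ref{def}. The covering $M_1'$ of $M_1$ corresponding to $u_*^{-1}(\pi_1M')$ is finite, and $u$ lifts to a nonzero degree map $u'\co M_1'\to M'$. The homomorphism $\rho\circ u'_*$ sends $[M_1']$ to $(\deg u')\rho_*[M']$, which has infinite order. This completes the proof.

\begin{remark}
In case (ii), $\pi_1C$ is a retract of $\pi_1M$, and it can be any group with a finite classifying space. In particular $\pi_1M$ need not be residually finite, as observed by G.~Mess \cite{Me}.
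\end{remark}

\section{A standard form for self-maps of nonzero degree}

\subsection{The residual fundamental class}
Set $G=\pi_1M$ and let $R$ be the intersection of all finite index subgroups of $G$. The group $\Gamma=G/R$ is finitely generated and residually finite. Every endomorphism of $G$ maps $R$ into $R$, since preimages of finite index subgroups have finite index.

Let $H$ be a finite index subgroup of $G$ and let $M_H$ be the corresponding covering. Then $R$ is also the intersection of all finite index subgroups of $H$. We denote by
$$c(H)\in H_n(H/R;\Z)$$
the image of $[M_H]$.

If $H'\subset H$ has finite index, then $M_{H'}\to M_H$ is the pullback of the covering $B(H'/R)\to B(H/R)$. The transfer is natural under pullback and sends $[M_H]$ to $[M_{H'}]$. Hence it sends $c(H)$ to $c(H')$.

\begin{lemma}\label{divisible}
Let $M$ be residually essential, let $H\subset G$ have finite index, and let $e$ be an integer with $\abs e\geq 2$. Then $c(H)$ is not divisible by all powers of $e$.
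\end{lemma}

\begin{proof}
Let $M'$, $Q$ and $\rho$ be as in Definition \ref{def}. Set $G'=\pi_1M'$ and $H'=H\cap G'$. Since $Q$ is residually finite, $\rho$ is trivial on $R$. It therefore induces a homomorphism $H'/R\to Q$. The composite
$$H_n(H/R;\Z)\longrightarrow H_n(H'/R;\Z)\longrightarrow H_n(Q;\Z),$$
whose first map is the transfer, sends $c(H)$ to $[G':H']\,\rho_*[M']$. This is an element of infinite order in a finitely generated abelian group. It is not divisible by all powers of $e$, and so neither is $c(H)$.
\end{proof}

\subsection{The tower of a self-map}
Let $f\co M\to M$ have degree $d\neq 0$ and let $\varphi$ be the induced endomorphism of $\Gamma$. For $j\geq 0$ set
$$G_j=f_*^j(G),\qquad \Gamma_j=\varphi^j(\Gamma),\qquad m_j=[G_j:G_{j+1}].$$
The subgroup $G_j$ has finite index because $f^j$ has nonzero degree. It therefore contains $R$, and $\Gamma_j=G_j/R$. Note that $m_0=i(f)$.

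\begin{lemma}\label{standard}
There are an integer $k\geq 0$ and a nonzero integer $e$ such that:

(i) $d=e\,m_k$ and $m_k\leq i(f)$;

(ii) for every $j\geq k$, the map $\varphi\co\Gamma_j\to\Gamma_{j+1}$ is an isomorphism, and it sends $c(G_j)$ to $e\,c(G_{j+1})$.
\end{lemma}

\begin{proof}
Since $f_*(G_j)=G_{j+1}$, the map $f$ lifts to a map $f_j\co M_{G_j}\to M_{G_{j+1}}$. Comparing the degrees of the two resulting maps $M_{G_j}\to M$ gives
$$\deg f_j\cdot[G:G_{j+1}]=d\cdot[G:G_j].$$
Thus $\deg f_j=d/m_j$, and by naturality
\begin{equation}\label{push}
\varphi_*\,c(G_j)=\frac{d}{m_j}\,c(G_{j+1})\quad\text{in } H_n(\Gamma_{j+1};\Z).
\end{equation}

By Theorem \ref{hirshon} there is a $k$ such that $\varphi$ is injective on $\Gamma_k$. For $j\geq k$ it restricts to an isomorphism $\Gamma_j\to\Gamma_{j+1}$ which carries $\Gamma_{j+1}$ onto $\Gamma_{j+2}$. Hence $m_j=m_k$ for all $j\geq k$. Set $e=d/m_k=\deg f_k$. Then (ii) follows from \eqref{push}.

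Finally, $f_*^k$ maps $G$ onto $G_k$ and $G_1$ onto $G_{k+1}$. It induces a surjection of coset spaces, so $m_k\leq m_0=i(f)$.
\end{proof}

\section{A circle isotopic to its own preimage}

In this section $n\geq 5$ and $k\in\Z$ are fixed. We regard $S^1\subset D^2$ as subsets of the complex plane, and we write $D$ for the closed unit disk of dimension $n-1$.

\subsection{A branched self-map}
Let $X_0$ be the presentation complex of the Baumslag--Solitar group
$$\langle a,t\mid tat^{-1}=a^2\rangle .$$
It is aspherical, $\chi(X_0)=0$, and $a$ has infinite order. Let $X_1$ be a bouquet of $-k$ circles if $k\leq 0$, and the product of a bouquet of $2$ circles with a bouquet of $k+2$ circles if $k>0$. In both cases $\chi(X_1)=k+1$. Thus
$$X=X_0\vee X_1$$
is a finite aspherical $2$-complex with $\chi(X)=k$.

Since $n-1\geq 4$, there is a compact oriented smooth $(n-1)$-manifold $N$, homotopy equivalent to $X$, with one handle for each cell of $X$. Set
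$$P=\partial(N\times D^2)=(N\times S^1)\cup(\partial N\times D^2),$$
with the corners smoothed. This is a closed oriented $n$-manifold. The handles of $N\times D^2$ have index at most $2$, so the dual handles have index at least $n-1\geq 4$. Hence the inclusion induces an isomorphism
\begin{equation}\label{group}
\pi_1P\cong\pi_1(N\times D^2)=\pi_1X.
\end{equation}

Define $q\co P\to P$ by $q(y,z)=(y,z^2)$. The same formula defines a self-map of $N\times D^2$ which is homotopic to the identity. By \eqref{group}, $q$ induces an automorphism of $\pi_1P$.

\subsection{An invariant tube}
The following result is the main step of the construction.

\begin{lemma}\label{tube}
There are a smooth embedding $e\co S^1\times D\to P$, whose core represents $a$, and a map $g\co P\to P$ such that:

(i) $g(e(z,v))=e(z^2,v)$ for all $(z,v)\in S^1\times D$;

(ii) $g^{-1}(e(S^1\times{\rm int}\,D))=e(S^1\times{\rm int}\,D)$;

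(iii) $g$ induces an automorphism of $\pi_1P$.
\end{lemma}

\begin{proof}
Let $\alpha\co S^1\to{\rm int}\,N$ be a smooth loop representing $a$. The bundle $\alpha^*TN$ is oriented, hence trivial. Using the exponential map we get a smooth map $A\co S^1\times D\to{\rm int}\,N$ such that $A(z,0)=\alpha(z)$ and each $A(z,\cdot)$ is an orientation preserving embedding. Set
$$e_0(z,v)=(A(z,v),z),\qquad e_1(z,v)=(A(z^2,v),z).$$
These are embeddings of $S^1\times D$ in ${\rm int}\,N\times S^1\subset P$, and they induce the same orientation on $S^1\times D$. Directly from the definitions,
\begin{equation}\label{preimage}
q(e_1(z,v))=e_0(z^2,v),\qquad q^{-1}(e_0(S^1\times{\rm int}\,D))=e_1(S^1\times{\rm int}\,D).
\end{equation}
We claim that, for a suitable choice of $A$, there is a diffeomorphism $h$ of $P$, isotopic to the identity, with $h\circ e_0=e_1$.

\emph{First step: the cores.} By \eqref{group}, the cores of $e_0$ and $e_1$ represent $a$ and $a^2$. These elements are conjugate, so the cores are freely homotopic. Since $n\geq 4$, they are isotopic as parametrized circles, by general position. We now use the isotopy extension theorem and the uniqueness of tubular neighborhoods \cite[Chapters 4 and 8]{Hs}. They give a diffeomorphism $h_0$, isotopic to the identity, and a smooth loop $\tau\co S^1\to SO(n-1)$ such that
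$$h_0(e_0(z,v))=e_1(z,\tau(z)v).$$

\emph{Second step: the framings.} Replace $A(z,v)$ by $A(z,\tau(z)v)$. The two embeddings become
$$e_0'(z,v)=e_0(z,\tau(z)v),\qquad e_1'(z,v)=e_1(z,\tau(z^2)v),$$
and they still satisfy \eqref{preimage}. Moreover
$$h_0(e_0'(z,v))=e_1(z,\tau(z)^2v)=e_1'(z,\tau'(z)v),\qquad\text{where }\tau'(z)=\tau(z^2)^{-1}\tau(z)^2.$$
The class of $\tau'$ in $\pi_1SO(n-1)$ is $-2[\tau]+2[\tau]=0$. Thus $h_0\circ e_0'$ is isotopic to $e_1'$, and a second application of the isotopy extension theorem proves the claim.

With this choice of $A$, set $e=e_0$ and $g=q\circ h$. Properties (i) and (ii) follow from \eqref{preimage} and $h\circ e_0=e_1$. Property (iii) holds because $g$ is homotopic to $q$.
\end{proof}

\section{Proof of the Theorems and Corollary}

\subsection{The degree equals the index}
We prove Theorem \ref{rigid}. Let $d=\deg f$, and let $k$ and $e$ be given by Lemma \ref{standard}. For every $j\geq 1$ the isomorphism $\varphi^j\co\Gamma_k\to\Gamma_{k+j}$ sends $c(G_k)$ to $e^jc(G_{k+j})$. Applying its inverse, we see that $c(G_k)$ is divisible by $e^j$ in $H_n(\Gamma_k;\Z)$.

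By Lemma \ref{divisible} we have $\abs e=1$. Therefore $\abs d=m_k\leq i(f)$. Since $i(f)$ divides $d$, we conclude that $\abs d=i(f)$.

\subsection{Proof of Corollary \ref{euler}}
If $\abs{\deg f}\geq 2$, then $i(f)\geq 2$ by Theorem \ref{rigid}. Hence $\chi(M)=0$ by Lemma \ref{betti}.

\subsection{Proof of Theorem \ref{torsion}}
Fix a finite group $Q$ and an integer $s\geq 1$. Let $\mathcal S$ be the set of pairs $(H,\rho)$, where $H$ is a subgroup of index $s$ in $G=\pi_1M$ and $\rho\co H\to Q$ is a homomorphism. This set is finite because $G$ is finitely generated. Since $f_*$ is surjective, the rule
$$(H,\rho)\longmapsto(f_*^{-1}(H),\ \rho\circ f_*)$$
defines an injective map from $\mathcal S$ to itself. So it is a permutation, and its $j$-th power is the identity for some $j\geq 1$.

Let $(H,\rho)\in\mathcal S$. Then $f_*^j(H)=H$, so $f^j$ lifts to a self-map $F$ of $M_H$. This map has degree $d^j$ and satisfies $\rho\circ F_*=\rho$. It follows that
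$$\rho_*[M_H]=\rho_*F_*[M_H]=d^j\rho_*[M_H].$$
Thus the order of $\rho_*[M_H]$ divides $d^j-1$, and it is prime to $d$.

\subsection{Proof of Theorem \ref{counter}}
We keep the notation of Section 4. Write $T^n=S^1\times T^{n-1}$ and identify $D$ with a smooth disk in $T^{n-1}$. Set
$$Y=T^{n-1}\setminus{\rm int}\,D,\qquad P_0=P\setminus e(S^1\times{\rm int}\,D).$$
Define
$$M=(S^1\times Y)\cup P_0,$$
where $(z,v)\in S^1\times\partial D$ is identified with $e(z,v)$. This is a closed connected orientable smooth $n$-manifold.

Removing a tubular neighborhood of a circle does not change the fundamental group of a manifold of dimension at least four. Hence
$$\pi_1P_0=\pi_1X,\qquad \pi_1(S^1\times Y)=\Z^n.$$
By the van Kampen theorem, $G=\pi_1M$ is the amalgam $\Z^n*_{\langle a\rangle}\pi_1X$, in which $a$ is identified with the class of the factor $S^1$.

\subsubsection{The self-map}
By Lemma \ref{tube}(ii), $g$ maps $P_0$ into itself. Define
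$$f(z,y)=(z^2,y)\ \text{ on } S^1\times Y,\qquad f=g\ \text{ on } P_0.$$
The two definitions agree on $S^1\times\partial D$ by Lemma \ref{tube}(i). An interior point of $S^1\times Y$ has exactly two preimages, each of local degree $+1$. So $\deg f=2$.

Take a base point in $\{1\}\times\partial D$. It is fixed by $f$. The group $G$ is generated by $\pi_1(\{1\}\times Y)$ and $\pi_1P_0$, since the latter contains $a$. The map $f_*$ is the identity on the first subgroup. It maps the second onto itself by Lemma \ref{tube}(iii). Thus $f_*$ is surjective, which proves (i).

\subsubsection{The fundamental class}
Consider the compact orientable $(n+1)$-manifold
$$V=(T^n\times[0,1])\cup(N\times D^2),$$
where $S^1\times D\times\{1\}$ is glued to $e(S^1\times D)\subset P$ by $e$. Its boundary is the disjoint union of $M$ and $T=T^n\times\{0\}$.

The pair $(V,T)$ is homotopy equivalent to $(B,T^n)$, where $B$ is obtained from $T^n$ and $X$ by identifying the circle $S^1\times\{{\rm pt}\}$ with the closed $1$-cell $a$. Both $T^n$ and $X$ are aspherical, and the circle is $\pi_1$-injective in each. Hence $B$ is a finite aspherical complex. By the van Kampen theorem, the inclusion $M\to V$ induces an isomorphism of fundamental groups. So it is a classifying map for $M$.

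The complex $B$ is obtained from $T^n$ by attaching cells of dimension at most two. Therefore $H_n(V;\Z)$ is infinite cyclic, generated by $[T]$. As $\partial V=M\sqcup T$, we have $[M]=\pm[T]$ in this group. This proves (ii).

\subsubsection{The homotopy groups}
Poincar\'e--Lefschetz duality with coefficients in $\Z G$ gives
$$H_j(V,M;\Z G)\cong H^{n+1-j}(V,T;\Z G).$$
The right-hand side vanishes when $n+1-j\geq 3$, because $(B,T^n)$ has relative dimension two. Thus $H_j(V,M;\Z G)=0$ for $j\leq n-2$. The universal covering of $V$ is contractible, so the exact sequence of the pair gives $H_j(M;\Z G)=0$ for $1\leq j\leq n-3$. Property (iii) follows from the Hurewicz theorem applied to the universal covering of $M$.

\subsubsection{The Euler characteristic}
Products with a circle have zero Euler characteristic. Hence
$$\chi(M)=\chi(P_0)=\chi(P)=\chi(\partial N\times D^2)=\chi(\partial N).$$
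If $n$ is even, then $N$ has odd dimension and $\chi(\partial N)=2\chi(N)=2k$. This proves (iv) and completes the proof of Theorem \ref{counter}.

\end{document}
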